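# Erasing the first letter: a short proof of Kálmán's theorem on braid-positive Legendrian links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán showed that the contact homology relations of the Legendrian closure of a positive braid generate the same ideal as certain relations on the leading principal minors of its path matrix. He deduced a test for augmentations. We prove the theorem, over the integers, by a single induction. The key observation is that erasing the letter 1 from Kálmán's admissible words has the same effect as clearing the first column of the matrix. The same step, read as erasing a path from the braid, gives a short proof of his theorem that some augmentation is also a ruling.

## 1. The theorem and its earlier proofs

Rings have a unit, and the zero ring is allowed.

A word in the positive integers is *admissible* if between any two occurrences of the same letter there is a larger letter. Let $D_n$ be the set of admissible words in the letters $1,\dots,n-1$, including the empty word. It is finite, by induction, since the largest letter of an admissible word occurs only once. For a $q\times q$ matrix $B$ and $1\le n\le q$, put

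$$
C_n(B)=\sum_{i_1\cdots i_c\in D_n}B_{n,i_1}B_{i_1,i_2}\cdots B_{i_c,n}.
$$

The empty word contributes $B_{nn}$. If the entries commute, let $\Delta_n(B)$ be the determinant of the upper left $n\times n$ block.

**Theorem 1** (Kálmán [K2, Theorem 4.4]). *For every $q\times q$ matrix $B$ over a commutative ring $R$, there is an equality of ideals*

$$
\bigl(\,1+C_n(B)\ :\ 1\le n\le q\,\bigr)=\bigl(\,\Delta_n(B)-(-1)^n\ :\ 1\le n\le q\,\bigr).
$$

Kálmán states the universal case $R=\mathbb Z[B_{ij}]$, and writes $C_{n,n}$ for $C_n(B)$. This theorem and its consequence for augmentations (Theorem 2 below) are the main results of [K2].

### Earlier proofs

I know of three routes to these results or to their close variants.

1. **Triangular factorization.** Kálmán [K2, §4] uses $q^2$ auxiliary sums $M_{i,j}$ over admissible words. By splitting words at their largest letter, he factors $B-\operatorname{diag}(1+C_n(B))$ into two triangular matrices. Taking determinants gives one inclusion of ideals. A separate induction, with a further determinant expansion, gives the other.

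2. **Quasi-determinants.** Gao, Shen and Weng [GSW, §2.2] recompute the contact homology differential, in characteristic 2 and with base points. Their answer is an elimination recursion in place of a sum over words. They reach the minors by identifying the terms of the recursion with Gelfand–Retakh quasi-determinants.

3. **Changing the diagram.** In diagrams with on the order of $q^2$ additional crossings, the differential displays an $LU$-decomposition directly. See [K2, end of §5], and [CS, Lemma 2.3], which builds on [CN] and [CGGS]. This computes an equivalent differential graded algebra. Returning to the original diagram requires the invariance theorem and its maps.

### What is new

The theorems are Kálmán's, and the contribution here is to their proofs.

The proof of Theorem 1 divides by the first relation and observes that the remaining generators, on both sides, are up to sign those of one smaller matrix. Both inclusions follow at once. It needs no auxiliary sums, matrix factorization, quasi-determinants, ratios of minors or change of diagram. It uses only the distributive law and the clearing of one column of a determinant, and it cites nothing.

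In Section 4, the same step replaces the analysis of immersed discs in the proof of [K2, Theorem 6.3].

The smaller matrix is the classical Schur complement for the pivot $-1$. It is also one step of the recursion in [GSW]. Removing the smallest letter of an admissible word was suggested by Kálmán for a different purpose, the construction of discs [K3, §3].

## 2. Proof of Theorem 1

For $q\ge2$, let $B'$ be the $(q-1)\times(q-1)$ matrix

$$
B'_{ij}=B_{ij}+B_{i1}B_{1j}\qquad(2\le i,j\le q).
$$

We keep the labels $2,\dots,q$, so the $(n-1)$st row and column of $B'$ are labelled $n$.

**Erasing the first letter.** A word is admissible exactly when it has no two adjacent 1's and erasing its 1's leaves an admissible word. So each word of $D_n$, for $n\ge 2$, arises exactly once as follows: take an admissible word $j_1\cdots j_r$ in the letters $2,\dots,n-1$, and insert at most one 1 into each gap of $n\,j_1\cdots j_r\,n$. The two choices for a gap between $i$ and $j$ contribute $B_{ij}+B_{i1}B_{1j}=B'_{ij}$. Hence

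$$
C_n(B)=C_{n-1}(B')\qquad(2\le n\le q).\tag{1}
$$

**The induction.** We induct on $q$, for all $R$ at once. Both lists of generators begin with $1+B_{11}$. This settles $q=1$. For $q\ge2$, it lets us pass to $R/(1+B_{11})$ and assume $B_{11}=-1$.

For each $i\ge2$, add $B_{i1}$ times the first row to row $i$. This preserves the leading minors and turns $B$ into

$$
\begin{pmatrix}-1&*\\0&B'\end{pmatrix}.
$$

Therefore

$$
\Delta_n(B)-(-1)^n=-\bigl(\Delta_{n-1}(B')-(-1)^{n-1}\bigr)\qquad(2\le n\le q).\tag{2}
$$

By (1) and (2), the two ideals for $B$ are the two ideals for $B'$. These are equal by induction. ∎

**Example.** For $n=3$, identity (1) reads

$$
C_3(B)=(B_{33}+B_{31}B_{13})+(B_{32}+B_{31}B_{12})(B_{23}+B_{21}B_{13}).
$$

The six terms correspond to the words $\varnothing,\,1,\,2,\,21,\,12,\,121$ of $D_3$.

The proof of (1) uses neither commutativity nor any assumption on $B_{11}$.

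## 3. The augmentation criterion

Draw a positive braid word $\beta$ on $q$ strands horizontally. Call its crossings $b_1,\dots,b_w$, and number the endpoints on each side $1,\dots,q$ from top to bottom. The front $f_\beta$ closes the braid with $q$ nested arcs above it. The $i$th arc joins the two endpoints numbered $i$, through one left cusp and one right cusp. Resolving this front gives a Lagrangian diagram $\gamma_\beta$, which has a further crossing $a_n$ at the $n$th right cusp.

A *path* runs through the braid from left to right. At each crossing it either goes straight or *turns*. Turning means arriving on the upper left branch and leaving on the upper right branch. The *path matrix* $B_\beta$ has as its $(i,j)$ entry the sum, over paths from left endpoint $i$ to right endpoint $j$, of the ordered product of the crossings at which the path turns.

The Chekanov–Eliashberg algebra of $\gamma_\beta$ is the free unital $\mathbb Z_2$-algebra on the $b_k$, in degree 0, and the $a_n$, in degree 1. By [K1, Theorem 6.7], its differential is

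$$
\partial b_k=0,\qquad \partial a_n=1+C_n(B_\beta).\tag{3}
$$

This earlier formula is also the starting point of [K2]. It is the only outside result needed for Theorems 2 and 3, and it played no part in the proof of Theorem 1.

For a set $Y$ of crossings of $\beta$, let $\varepsilon_Y$ be the algebra homomorphism to $\mathbb Z_2$ that sends the elements of $Y$ to 1 and all other generators to 0. The set $Y$ is an *augmentation* if $\varepsilon_Y(\partial a_n)=0$ for all $n$.

**Theorem 2** ([K2, Theorem 5.3]). *The set $Y$ is an augmentation of $\gamma_\beta$ if and only if every leading principal minor of $\varepsilon_Y(B_\beta)$ equals $1$ in $\mathbb Z_2$.*

*Proof.* Apply Theorem 1 to $\varepsilon_Y(B_\beta)$ over $\mathbb Z_2$. By (3), the first ideal is zero exactly when $Y$ is an augmentation. The second is zero exactly when all the leading minors equal 1. ∎

The next two remarks recover the other usual forms of the criterion.

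**Remark ($LU$-decompositions).** Over any ring, commutative or not, all the $1+C_n(B)$ vanish if and only if $-B=LU$ with $L$ lower unitriangular and $U$ upper unitriangular. Indeed,

$$
\begin{pmatrix}1&0\\ \ell&L_0\end{pmatrix}
\begin{pmatrix}1&u\\0&U_0\end{pmatrix}
=\begin{pmatrix}1&u\\ \ell&\ell u+L_0U_0\end{pmatrix}.
$$

So $-B$ has such a factorization exactly when $B_{11}=-1$ and $-B'$ has one. Now apply (1) and induction.

**Remark (base points).** With invertible base point variables $t_1,\dots,t_q$, the differential in [GSW, §2.2] is $\partial a_k=M^{(k)}_{kk}+t_k^{-1}$, where

$$
M^{(1)}=B_\beta,\qquad M^{(k+1)}_{ij}=M^{(k)}_{ij}+M^{(k)}_{ik}\,t_k\,M^{(k)}_{kj}\quad(i,j>k).
$$

Put $N^{(k)}_{ij}=M^{(k)}_{ij}t_j$. Then $N^{(k+1)}=(N^{(k)})'$, so (1) gives $(\partial a_k)\,t_k=1+C_k(N^{(1)})$. By Theorem 1, the abelianized ideal of relations is generated by the elements $t_1\cdots t_n\,\Delta_n(B_\beta)+1$. Setting all $t_k=1$ also shows that their disc count gives (3), so either source for the differential can be used.

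## 4. An augmentation that is also a ruling

A set $X$ of crossings of a front is a *ruling* if two conditions hold.

- Smoothing the crossings of $X$ horizontally splits the front into *eyes*. An eye is a pair of arcs that join the same left and right cusps, contain no other cusps, and otherwise do not meet.
- On the vertical line through each crossing of $X$, the two eyes that touch there cut out intervals that are nested or have disjoint interiors.

All crossings of $f_\beta$ have degree 0, so grading conditions are automatic.

**Theorem 3** ([K2, Theorem 6.3]). *For every positive braid word $\beta$, some set of its crossings is both an augmentation of $\gamma_\beta$ and a ruling of $f_\beta$.*

The set and the verification that it is a ruling are Kálmán's. The new part is the verification that it is an augmentation.

*Proof.* **The set.** Let $\alpha$ be the strand that starts at left endpoint 1, and $\omega$ the strand that ends at right endpoint 1. If $\alpha=\omega$, let $s$ be this strand. Otherwise $\alpha$ starts above $\omega$ and ends below it. Let $d$ be their leftmost crossing, and let $s$ be the path that follows $\alpha$, turns at $d$, and then follows $\omega$.

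Erase $s$. What remains is the diagram of a braid word $\beta'$ with endpoints $2,\dots,q$. Its crossings are the crossings of $\beta$ not on $s$. If $d$ exists, it becomes an ordinary point on a strand of $\beta'$, where the remaining parts of $\omega$ and $\alpha$ join.

Let $X'$ be the set constructed recursively for $\beta'$, starting from the empty set for one strand. Put $X=X'\cup\{d\}$, or $X=X'$ if there is no $d$.

**It is an augmentation.** Let $B=\varepsilon_X(B_\beta)$. Its entries count, modulo 2, the paths that turn only at crossings of $X$. We show by induction on $q$ that $C_n(B)=1$ for all $n$. This is clear for $q=1$. For $q\ge2$ we claim that

$$
B_{11}=1\qquad\text{and}\qquad \varepsilon_{X'}(B_{\beta'})=B'.\tag{4}
$$

Suppose that $d$ exists. It is the only crossing of $X$ on $s$, so a counted path can join or leave $s$ only at $d$. A path that reaches $d$ along $s$ may stay on $s$ or leave it. A path that reaches $d$ along $\beta'$ arrives from the lower left, so it must go straight and join $s$. Thus $B_{11}=1$. For $i,j\ge2$, among the paths of $\beta'$ that turn only in $X'$:

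- $B_{ij}$ counts those from $i$ to $j$ that avoid $d$;
- $B_{i1}$ counts those from $i$ to $d$;
- $B_{1j}$ counts those from $d$ to $j$.

The total number from $i$ to $j$ is therefore $B_{ij}+B_{i1}B_{1j}$, which proves (4). If there is no $d$, no counted path joins or leaves $s$. Then $B_{i1}=B_{1j}=0$ for $i,j\ge 2$, and (4) holds again.

Now $C_1(B)=B_{11}=1$. For $n\ge2$ we have $C_n(B)=C_{n-1}(B')=1$ by (1), (4) and induction. By (3), $X$ is an augmentation.

**It is a ruling.** Smoothing $X$ splits the braid into the successively erased paths $s_1,\dots,s_q$, where $s_i$ joins the two endpoints numbered $i$. Together with the $i$th closing arc, $s_i$ forms an eye. At the crossing chosen in step $i$, the upper path is $s_i$ and the lower path is some $s_j$ with $j>i$. The $j$th closing arc lies above the $i$th, so the two intervals are nested. ∎
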